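\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title[A de Rham theorem for Weyl connections]{A de Rham theorem for Weyl connections on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Weyl connection with reducible holonomy makes a conformal manifold a local product. We prove that if the manifold is compact and one factor has dimension at least $3$, then this product is global on the universal cover, apart from explicit exceptions which are finitely covered by $S^1\times S^{n-1}$. The connection need not be closed or analytic, and the fundamental group is arbitrary. When no factor is a line, we deduce that up to rescaling one factor the only examples are local Riemannian products, Locally Conformally Product (LCP) manifolds, flat M\"obius sphere bundles and Hopf manifolds. The simply connected case proves a conjecture of Jiang.
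\end{abstract}

\maketitle

\section{Introduction}

A {\em conformal product structure} on a conformal manifold $(M^n,c)$ is a Weyl connection $D$ together with a non-trivial $D$-parallel orthogonal decomposition $TM=T_1\oplus T_2$. Every Weyl connection with reducible holonomy gives rise to one. The two distributions, whose ranks we denote by $p$ and $q$, are integrable. We say that the structure {\em splits} if the universal cover of $M$ is a product $M_1\times M_2$ with factors tangent to $T_1$ and $T_2$. The first global question about these structures is whether they split when $M$ is compact.

If $D$ is the Levi-Civita connection of a metric, the answer is the theorem of de Rham. If $D$ is closed but not exact, it preserves an incomplete metric on the universal cover. When this metric is flat, $M$ is a Hopf manifold by Fried's theorem \cite{Fri}, and it does not split. Belgun and Moroianu \cite{BM16} expected no other reducible example, but Matveev and Nikolayevsky \cite{MN} found one, and Kourganoff \cite{Kou} proved that the universal cover of every non-flat example is a global product (see also \cite{FZ1}). These are the {\em Locally Conformally Product} (LCP) manifolds. Their structure theory, in particular Flamencourt's description through the characteristic group \cite{Fla1,Fla2}, is built on this product decomposition.

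A conformal product structure is in general not closed \cite{BM11}, and then it preserves no metric on the universal cover. Compact examples have been studied under assumptions on the holonomy or the curvature of a metric in $c$ \cite{BFM,MP1,MP2}. In dimension $3$ they are governed by the classification of umbilical foliations by Brunella and Ghys \cite{BG}. For $p=q=2$ they are, up to finite covering, complex surfaces with split tangent bundle, and Beauville \cite{Bea} showed that these split or are Hopf surfaces. In higher dimension, the best general result we know is due to Jiang \cite{Jia2}: the structure splits if it is real-analytic and $M$ is compact and simply connected. He conjectured that analyticity can be dropped.

In this paper we remove both of his assumptions. We prove that on any compact manifold, a conformal product structure with $\max(p,q)\ge 3$ splits, unless it belongs to an explicit list (Theorem~\ref{main}). For $p,q\ge2$ the only exceptions are the Hopf manifolds
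\begin{equation}\label{hopf}
M=\big((\RR^p\times\RR^q)\setminus\{0\}\big)/\Gamma,\qquad \Gamma\subset \mathrm{CO}(p)\times\mathrm{CO}(q),
\end{equation}
and when one rank is $1$ the exceptions are again finitely covered by $S^1\times S^{n-1}$. This covers all conformal product structures in dimension $n\ge5$. It also shows the place of LCP manifolds among them. If $p,q\ge 2$, and if we leave aside Hopf manifolds and sphere bundles, rescaling the metric on one factor turns the structure into a local Riemannian product or an LCP structure (Theorem~\ref{classification}).

The proof studies the way a rectangle with sides tangent to $T_1$ and $T_2$ can fail to close. In Section~\ref{general} we show that this forces each factor of dimension at least $3$ to be conformally flat. This is the foliated Ferrand--Obata theorem, proved by Tarquini \cite{Tar1} in the analytic case. Its smooth version is asserted by Zhukova \cite{Zhu} but listed as a conjecture in \cite{Jia2}, and we give an independent proof (Theorem~\ref{dichotomy}). The main work is the flat case, treated in Section~\ref{nonsplit}. There we produce a contracting deck transformation fixing a missing vertex. The use of recurrence and of half-spaces goes back to Fried \cite{Fri}, but here the two factors are scaled independently and have no given point at infinity. For a factor of dimension $2$, where Liouville's theorem fails, we adapt an idea of Brunella and Ghys \cite{BG} relating harmonic measures to polar sets. The last section contains the classification and some examples.

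\section{Preliminaries}\label{prelim}

Let $(M,c)$ be a compact connected conformal manifold and let $g\in c$. A Weyl connection is a torsion-free connection $D$ with $Dg=-2\theta\otimes g$ for a $1$-form $\theta$. It is closed, or exact, if $\theta$ is. By \cite[Theorem 4.3]{BM11}, an orthogonal decomposition $TM=T_1\oplus T_2$ is parallel for a Weyl connection, which is then unique, if and only if it is locally tangent to the factors of a product $U_1\times U_2$ on which
\[
g=e^{2f_1}g_1+e^{2f_2}g_2,
\]
with $g_i$ a metric on $U_i$ and $f_i$ a function on $U_1\times U_2$. In other words, we have two orthogonal foliations, and the holonomy of each one is conformal between the leaves of the other. Multiplying $g|_{T_2}$ by a positive function on $M$ thus gives another conformal product structure, which we call a {\em rescaling} of the first.

We write $X$ for the universal cover and $\Gamma$ for $\pi_1(M)$. Leaves and paths tangent to $T_1$ (of rank $p$) are called {\em horizontal}, and those tangent to $T_2$ (of rank $q$) {\em vertical}. They are taken in $X$ unless we say otherwise. A horizontal or vertical $\eps$-ball is a ball for the metric induced by $g$ on a leaf.

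A horizontal path $\alpha$ {\em slides along} a vertical path $\beta$ with the same origin if there is a continuous map $R:[0,1]^2\to X$ with $R(\cdot,0)=\alpha$ and $R(0,\cdot)=\beta$, such that all $R(\cdot,s)$ are horizontal and all $R(t,\cdot)$ are vertical. Such a rectangle is unique, and for given $\alpha$ it exists when $\beta$ is short enough. We use the following classical criterion \cite{Kas} (see also \cite{BH}).

\begin{theorem}[Kashiwabara]\label{kash}
A simply connected manifold with two complementary foliations is the product of a horizontal and a vertical leaf, compatibly with the foliations, if every horizontal path slides along every vertical path with the same origin.
\end{theorem}

A {\em product map} is a local diffeomorphism from an open subset of $S^p\times S^q$ to $X$ or $M$ which sends the tangent spaces of the factors conformally onto $T_1$ and $T_2$. In dimension at least $2$, a conformal local diffeomorphism defined on a connected open subset of a sphere is determined by its germ at a point. We call this {\em unique continuation}.

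\section{General results}\label{general}

\subsection{Conformal foliations}
In this subsection $\mathcal F$ is any smooth transversely conformal foliation of codimension $q\ge3$ on a compact connected manifold. Let $\cT$ be a complete transversal, with a metric $g$ in the invariant conformal class. Choose open sets $\cT_0\Subset\cT_1\Subset\cT$ such that $\cT_0$ meets every leaf. By a {\em holonomy map} we mean a map with values in $\cT_1$ all of whose germs belong to the holonomy pseudogroup. By compactness there is $\eps_0>0$ such that every holonomy germ between points of $\cT_0$ is a composition of germs between points of $\cT_0$, each extending as a holonomy map to the $\eps_0$-ball around its source. By induction on the length of the composition we get:
\begin{enumerate}[label=(E)]
\item if all holonomy maps defined on a ball $B\subset \cT_0$ have images of diameter less than $\eps_0$, then every holonomy germ from a point of $B$ to $\cT_0$ extends to $B$.
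\end{enumerate}

For a holonomy map $h$, write $h^*g=\sigma^{-2}g$ and $\tau=|d\sigma|^2/2\sigma$. Put $\Theta=h^*S-S$, where $S$ is the Schouten tensor of $g$. On $\cT_1$, the transformation law of $S$ gives
\begin{equation}\label{system}
\nabla d\sigma=\tau g+\sigma\Theta,\qquad d\tau=\Theta(\nabla\sigma,\cdot),\qquad |\Theta|\le C(1+\sigma^{-2}),
\end{equation}
and that of the scalar curvature gives
\begin{equation}\label{yamabe}
|\Delta\varphi|\le C(1+\sigma^{-2})\varphi,\qquad \varphi:=\sigma^{1-q/2},
\end{equation}
with $C$ independent of $h$. Let $U\subset\cT$ be the set of points near which the functions $\sigma$ of all holonomy germs have a common upper bound. It is open and holonomy-invariant.

\begin{lemma}\label{thin}
For every $N$ there is $\rho_N>0$ such that, if $h$ is a holonomy map defined on a ball $B(Q,d)\subset U\cap\cT_0$ with $d\le\rho_N$, then $\sigma(Q)\ge Nd$.
\end{lemma}
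\begin{proof}
Otherwise there are $h_k$, $Q_k$ and $d_k\to0$ with $\sigma_k(Q_k)<Nd_k$. Let $Q_k'$ maximize $(d_k/2-\mathrm{dist}(Q_k,\cdot))/\sigma_k$, and put $s_k=\sigma_k(Q_k')$. The maximum is at least $1/2N$. Hence $s_k\to0$, and $\sigma_k\ge s_k/2$ on $B(Q_k',s_k/4N)$. By \eqref{yamabe} and Harnack's inequality, $\sigma_k\le C_Ns_k$ on the ball of half this radius. The image of $h_k$, which lies in $U$, therefore contains a ball of fixed radius around $h_k(Q_k')$. So these points subconverge to a point of $U$. But the function $\sigma$ of the inverse germ of $h_k$ at $h_k(Q'_k)$ equals $1/s_k\to\infty$, contradicting the definition of $U$.
\end{proof}

\begin{lemma}\label{Uclosed}
If $B\subset U$ is a sufficiently small open ball with $\bar B\subset\cT_0$, then $\bar B\subset U$.
\end{lemma}
\begin{proof}
Let $\rho$ be the radius of $B$ and let $h$ be a holonomy map defined near $\bar B$. Parametrize a radius of $B$ by the distance $d$ to $\partial B$. By \eqref{system}, $v=\sqrt\sigma$ satisfies
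\[
v''\ge\tfrac12 v\,\Theta(\partial_d,\partial_d)\ge -C(v+v^{-3}).
\]
As a function of $s=\log d$, the quotient $w=v/\sqrt d$ thus satisfies
\[
\ddot w\ge\big(\tfrac14-Cd^2-Cw^{-4}\big)w.
\]
Fix $N$ large and assume $\rho\le\rho_N$ small. Then $w\ge\sqrt N$ by Lemma~\ref{thin}, so $\ddot w\ge w/9$. If $w$ attains its minimum at $s_*=\log d_*$, we obtain
\begin{equation}\label{cosh}
w(s)\ge\sqrt N\cosh\frac{s-s_*}{3}.
\end{equation}
The image of the radius has length $\int w^{-2}ds\le6/N$. For $N$ large, $h(\bar B)$ has diameter less than $\eps_0/2$.

From now on the constants may depend on $B$, but not on $h$. Near the centre, $\sigma$ is bounded above since $B\subset U$, and below by Lemma~\ref{thin}. By \eqref{yamabe} and the interior gradient estimate, $d\sigma$ and $\tau$ are bounded at the centre. Moreover $w(s_*)$ is at most the value of $w$ at the centre, so Lemma~\ref{thin} with a larger $N$ bounds $d_*$ from below. Now \eqref{cosh} gives $\sigma\ge c\,d^{1/3}$. Hence $|\Theta|\le Cd^{-2/3}$, which is integrable. Gronwall's lemma for the linear system \eqref{system} bounds $\sigma$, $d\sigma$ and $\tau$ on $\bar B$. Being uniformly Lipschitz and at least $c\,d^{1/3}$, the function $\sigma$ is also bounded below on $\bar B$.

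Integrating \eqref{system} a little further along the radii, we find a concentric ball $B^+\supset\bar B$ in $\cT_0$ such that all holonomy maps defined on $B^+$ have uniformly bounded $\sigma$ and images of diameter less than $\eps_0$. By (E), the bound on $\sigma$ holds for all germs from $B^+$ to $\cT_0$. Finitely many holonomy maps bring $\bar\cT_1$ into $\cT_0$, so $B^+\subset U$.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\mathcal F$ be a smooth transversely conformal foliation of codimension at least $3$ on a compact connected manifold. If it is not transversely conformally flat, then the derivatives of its holonomy maps are uniformly bounded on $\cT_1$, and it is Riemannian.
\end{theorem}
\begin{proof}
Let $\nu$ be the square root of the norm of the Weyl tensor of $g$, or the cube root of the norm of its Cotton tensor if $q=3$. Then $\nu\circ h=\sigma\nu$, so $U$ contains the non-empty set $\{\nu>0\}$. If $U\ne\cT$, the connectedness of the manifold gives a boundary point of $U$ in $\cT_0$, hence arbitrarily small balls in $U\cap \cT_0$ touching $\partial U$. This contradicts Lemma~\ref{Uclosed}. So $\sigma$ is uniformly bounded on $\cT_1$, and so is $\sigma^{-1}$, by passing to inverses. With (E), this shows that $\mathcal F$ is equicontinuous. On a compact manifold, an equicontinuous foliation with a transverse structure of finite type is Riemannian \cite{Tar2}.
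\end{proof}

Only the bound on the derivatives will be used below. We now return to conformal products.

\begin{cor}\label{flat}
If the structure does not split, the leaves of each factor of rank at least $3$ are conformally flat.
\end{cor}
\begin{proof}
Suppose that $q\ge3$ and that the vertical leaves are not all conformally flat. By Theorem~\ref{dichotomy}, the vertical sides of a smooth partial rectangle $[0,t_0)\times[0,1]\to X$ have bounded length. The holonomy along vertical paths of bounded length has bounded derivative, so the horizontal sides have bounded speed. The rectangle thus extends to $t_0$ and beyond, and Theorem~\ref{kash} applies.
\end{proof}

\subsection{Corners}
Until the end of Section~\ref{nonsplit}, {\em we assume that $q\ge3$ and that the structure does not split}. By Corollary~\ref{flat} and Liouville's theorem there is a developing map $\delta:X\to S^q$, which we call the {\em height}. It is constant on horizontal leaves, a conformal local diffeomorphism on vertical leaves, and equivariant for an action of $\Gamma$ by M\"obius transformations.

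A {\em section} over a connected set $B\subset S^q$ is a continuous right inverse of $\delta$ with values in one vertical leaf. It is determined by one of its values. A subset of a horizontal leaf {\em slides over} $B$ if a section over $B$ passes through each of its points. Product maps $\Phi:A\times B\to X$ are normalized by $\delta\Phi(x,y)=y$. If $B$ is connected and one of the maps $\Phi(\cdot,y)$ is injective, then $\Phi$ is injective.

A {\em cell} is a product chart $\cC=A\times B\subset X$, with $A$ a disc, $B$ a round ball and $\delta$ the second projection, which is relatively compact in a larger chart of this kind. Using a cell, one sees that a section over a convex set which converges along a segment ending at a boundary point extends to a neighbourhood of this point.

We work in stereographic charts $S^q=\RR^q\cup\{\infty\}$ and denote by $e$ the first basis vector. A {\em cone} of aperture $\vartheta\in(0,\pi/4]$ is a set $\Sigma=\{y\mid 0<|y|<\rho,\ \angle(y,e)<\vartheta\}$. Cones with other vertices and axes are brought to this form by changing the chart.

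\begin{definition}
A {\em corner} is a continuous map
\[
R:([0,1]\times\Sigma)\cup([0,1)\times\{0\})\to X
\]
such that each $R(t,\cdot)$ is a section, and the horizontal path $\ell(t):=R(t,0)$ has no limit as $t\to1$. We call $\ell$ the {\em edge} of the corner.
\end{definition}

The last condition is equivalent to $R(1,y)$ having no limit as $y\to0$.

\begin{lemma}\label{exist}
If $\alpha$ does not slide along $\beta$, there is a corner of aperture $\pi/4$ whose edge starts arbitrarily close to $\beta$. It extends to $([0,1]\times B)\cup([0,1)\times\bar B)$ for a ball $B\supset\Sigma$ with $0\in\partial B$.
\end{lemma}
\begin{proof}
Slide $\alpha$ along $\beta$ until just before the first parameter where this fails. Let $B$ be the largest open ball, centred at the height reached, over which the new path slides. This ball is small, and the path does not slide over $\bar B$. Stop the path at its first point which does not slide over $\bar B$. The section over $B$ through this point has no limit at some point of $\partial B$, which we take as the origin.
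\end{proof}

By Theorem~\ref{kash}, corners exist. For $P\in X$ of finite height, let $r(P)$ be the norm of $d_P\delta$ with respect to $g$ and the Euclidean metric. We say that $P$ is {\em $\eps$-tame} if, on the vertical $\eps$-ball at $P$, the height is finite and injective and $r(P)/2\le r\le 2r(P)$. The image of this ball then lies between $B(\delta P,\eps r(P)/2)$ and $B(\delta P,2\eps r(P))$.

\begin{lemma}\label{tame}
\begin{enumerate}[label=\rm(\roman*)]
\item The edge of a corner satisfies $r(\ell(t))\to0$, and $\ell(t)$ is $\eps$-tame for $t$ close to $1$. Here $\eps$ depends only on $M$ and on the aperture.
\item Let $\psi$ be a section over a ball $B$, with no limit at $0\in\partial B$. For $y\in B$ close to $0$, the point $\psi(y)$ is $\eps$-tame and $r(\psi(y))\le C|y|$. Here $\eps$ and $C$ depend only on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a $\Gamma$-invariant family of pairs of cells $\cC'\Subset\cC$, finite modulo $\Gamma$, such that the $\cC'$ cover $X$. For $P\in X$ choose a pair with $P\in\cC'$, and write $\cC_P=A_P\times B_P$ for the larger cell. Near $P$, the hyperbolic metric of $B_P$ is uniformly comparable to the vertical metric. So if $\infty$ is not in the hyperbolic ball of radius $c$ around $\delta P$, then $P$ is $\eps$-tame for some $\eps=\eps(c)$. We take $\eps$ so small that the $2\eps$-ball of $X$ at $P$ lies in $\cC_P$.

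(i) Fix $y\in\Sigma$. We claim that $[0,y]\not\subset B_{\ell(t)}$ for $t$ close to $1$. Otherwise $R(t_k,y)\in\cC_{\ell(t_k)}$ for some $t_k\to1$. As $R(t_k,y)$ converges, one cell occurs infinitely often. A slightly larger cell then contains $R(t,y)$, hence $\ell(t)$, for all $t$ close to $1$, and $\ell(t)$ converges. This proves the claim.

Apply it to two segments making an angle $\vartheta$. If $\infty\in B_{\ell(t)}$, the complement of $B_{\ell(t)}$ is a ball seen from $0$ under an angle at least $\vartheta$. This bounds from below the hyperbolic distance between $0$ and $\infty$. So $\ell(t)$ is tame and $B_{\ell(t)}\supset B(0,\eps r(\ell(t))/2)$. The claim now gives $r(\ell(t))\to0$.

(ii) Let $P=\psi(y)$. Since $B\cap B_P$ is connected, $\psi$ maps it into $\cC_P$. Hence $0\notin B_P$. Let $y_1$ be the centre of $B$. Only finitely many cells of the family contain $\psi(y_1)$, and if $\cC_P$ is one of them then $y$ stays away from $0$, because $P\in\cC'$. So for $y$ close to $0$, the ball $B_P$ omits $0$ and $y_1$. Sending $y_1$ to infinity by a fixed M\"obius transformation, we see that the hyperbolic unit ball around $y$ has diameter at most $C|y|$. Both assertions follow.
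\end{proof}

We restrict each corner to times where its edge is tame. Since $r(\ell(t))\to0$, there are $t_k\to1$ such that $r_k:=r(\ell(t_k))$ is the minimum of $r\circ\ell$ on $[0,t_k]$. Then
\begin{equation}\label{record}
\ell([0,t_k])\text{ slides over }B(0,\eps r_k/2).
\end{equation}

\begin{lemma}\label{closing}
For every corner there are a cell $\cC=A\times B$, a height $w\in B$, times $t_0<t_1<\dots$ tending to $1$, and elements $\gamma_k\in\Gamma$ acting on $S^q$ by $b_k$, with $\gamma_0=\mathrm{id}$, such that:
\begin{enumerate}[label=\rm(\alph*)]
\item the points $\gamma_k^{-1}\ell(t_k)$ lie in $\cC$ and converge in $\cC$;
\item the $b_kB$ are Euclidean balls shrinking to $0$, with $\overline{b_kB}\subset B$ for $k\ge1$, and $b_kw\in\Sigma$ for $k\ge0$;
\item $\ell([t_0,t_k])$ slides over $b_kB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a subsequence of the times in \eqref{record}, choose $\gamma_k$ such that $\gamma_k^{-1}\ell(t_k)$ converges. For a small cell $\cC$ around the limit, $b_kB\subset B(0,\eps r_k/2)$, which gives (c). For small $c>0$, the points $\gamma_k^{-1}R(t_k,cr_ke)$ subconverge in $\cC$, to a point of height $w$. By tameness $b_kw=cr_ke+o(r_k)\in\Sigma$. Discard the first terms and renumber. Then replace $\cC$, $w$, $\gamma_k$ by $\gamma_0\cC$, $b_0w$, $\gamma_k\gamma_0^{-1}$, and pass to a further subsequence.
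\end{proof}

\section{Conformal products which do not split}\label{nonsplit}

We treat separately the cases $p=1$, $p=2$ and $p\ge3$. The last two are reduced to a common situation, studied in Section~\ref{secwedge}.

\subsection{Leaves of dimension one}
Assume $p=1$. Replacing $\Gamma$ by a subgroup of index at most $2$, we may assume that the horizontal leaves of $M$ are the orbits of a flow.

\begin{lemma}\label{periodic}
In Lemma~\ref{closing}, the leaf $L$ containing the edge projects to a closed orbit. We may assume that $\gamma_1L=L$ and $b_1(0)=0$.
\end{lemma}
\begin{proof}
Since $r(\ell(t))\to0$, the leaf $L$ is a line and $\ell$ tends to one of its ends. Orient the flow away from this end. We may assume that $\gamma_1\cC\cap\cC=\emptyset$ and that $\ell(t_1)$ comes before $\ell(t_0)$ on $L$. By (c), the forward orbit in $M$ of the plaque of $\cC$ at height $y$ passes through the plaque at height $b_1y$. As $\overline{b_1B}\subset B$, the fixed point of $b_1$ in $B$ gives a closed orbit, which attracts the image of $\cC$ uniformly on compact sets.

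By (a), the image of $\ell(t_0)$ is reached from one such compact set after arbitrarily long times. So it lies on the closed orbit. A closed orbit meets finitely many plaques of $\cC$, hence $b_1(0)=0$ and $\gamma_1L=L$.
\end{proof}

\begin{prop}\label{rankone}
There are $x_-\le x_+$ in $\RR$ and $*\in\{0,\infty\}$ such that, compatibly with the foliations and the height,
\begin{equation}\label{model}
X=\big(\RR\times(S^q\setminus\{0,\infty\})\big)\cup\big((x_+,+\infty)\times\{0\}\big)\cup\big((-\infty,x_-)\times\{*\}\big).
\end{equation}
The manifold $M$ is finitely covered by $S^1\times S^q$.
\end{prop}
\begin{proof}
Put $\gamma=\gamma_1$ and $b=b_1$, and choose the chart so that $b$ is a linear contraction. The leaves $L_y$ through the plaques of $\cC$ satisfy $\gamma L_y=L_{by}$. This formula defines $L_y$ for all $y\in\RR^q$. Let $Y$ be the open set $\bigcup_{y\ne0}L_y$. None of its leaves projects to a closed orbit, so it contains no edge. By Lemma~\ref{exist}, horizontal paths slide along all vertical paths in $Y$.

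The punctured vertical plaques of the cells $\gamma^{-j}\cC$ lie in $Y$, and their heights exhaust the simply connected set $\RR^q\setminus\{0\}$. Sliding one line $L_y$ along them gives $Y\simeq\RR\times(\RR^q\setminus\{0\})$. Thus $Y$ is saturated for both foliations of $X\setminus\delta^{-1}\{0,\infty\}$. This set is connected, so it equals $Y$. In a cell, the first coordinate of $Y$ depends only on the horizontal variable, so it extends to $X$. We get a local diffeomorphism $X\to\RR\times S^q$ which is injective on a dense open set, hence an embedding. Write $\gamma=(a,b)$, with $a$ increasing.

If $(x,0)\in X$, then $a^{-j}x$ diverges as $j\to+\infty$. Indeed, $\gamma^{-j}(x,b^jy)=(a^{-j}x,y)$ and the action is proper. Likewise $a^jx$ diverges if $(x,\infty)\in X$. The map $a$ fixes a finite endpoint of $L$, so every leaf $I\times\{*\}$ with $*\in\{0,\infty\}$ has $I\ne\RR$. Such a leaf contains an edge. Applying Lemma~\ref{periodic} and the divergence argument to this edge shows that $I$ is a half-line. Thus $I$ is $a$-invariant. As it contains no fixed point, it is an unbounded component of $\RR\setminus\mathrm{Fix}(a)$. The direction in which $a$ moves $I$ determines $*$.

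So there are at most two such leaves. The group $\Gamma$ permutes them, since they are the leaves containing edges, and the stabilizer of $L$ is cyclic. Hence $\langle\gamma\rangle$ has finite index and $X$ has two ends. With only one such leaf, $X$ would have one end. This proves \eqref{model}.

Replace $\gamma$ by $\gamma^2$, so that $b$ preserves the orientation, and put $J=[x_--1,x_++1]$. If $*=0$, then $\gamma$ maps $J\times\bar B(0,1)$ into its interior, and the region between the two boundaries is a fundamental domain. Deforming $a|_J$ to a linear contraction shows that $X/\langle\gamma\rangle\simeq S^1\times S^q$. If $*=\infty$, take a smooth $f:S^q\to J$ equal to $\max J$ on $b\bar B(0,1)$ and to $\min J$ outside $B(0,1)$. Then $a\circ f<f\circ b$. The graph of $f$ and its image bound a fundamental domain $[0,1]\times S^q$, glued by $b$, with the same conclusion.
\end{proof}

\subsection{Degenerating families of Euclidean leaves}\label{secwedge}
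From now on $p\ge2$. The horizontal leaves are conformally flat, by Corollary~\ref{flat} if $p\geq 3$.

\begin{definition}
Let $E$ be $\RR^p$ or $S^p$. A {\em wedge} is a product map $\Phi:E\times\Sigma\to X$ sending each $E\times\{y\}$ bijectively onto a leaf, such that the open set
\[
V:=\{x\mid \Phi(x,y)\text{ has a limit }\Phi_0(x)\text{ as }y\to0\}
\]
is neither empty nor equal to $E$.
\end{definition}

Let $V_0$ be a component of $V$. Then $\Phi_0$ is a conformal diffeomorphism from $V_0$ onto a horizontal leaf $L$. It is injective because $\Phi$ is. It is onto because a path in $L$ slides to small heights $y\in\Sigma$, where it is the image under $\Phi(\cdot,y)$ of a path in $E$ independent of $y$.

\begin{prop}\label{compactleaf}
For every wedge, $E=\RR^p$ and $V_0=\RR^p\setminus\{\xi\}$ for some point $\xi$. There is $\gamma\in\Gamma$ preserving $L$ which acts on $V_0$ as a contracting similarity, and on $S^q$ with $0$ as an attracting fixed point. In particular $L$ projects to a compact leaf of $M$.
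\end{prop}
\begin{proof}
Let $x_t$ be a path in $V_0$ tending to a point $\xi\in\partial V_0$. Apply Lemma~\ref{closing} to the corner $R(t,y)=\Phi(x_t,y)$. We use $\Phi_0$ to identify $A$ with a subset of $V_0$. The point $\gamma_k(x,y)\in\gamma_k\cC$ lies on the section over $b_kB$ through $\Phi_0(a_kx)$, for a conformal map $a_k:A\to V_0$. Since $w$ and $b_kw$ are in $\Sigma$, we have
\[
\gamma_k\Phi(x,w)=\Phi(a_kx,b_kw)\qquad\text{for }x\in A.
\]
So $a_k$ extends to a conformal diffeomorphism of $E$.

Call $y\in B$ {\em good} if the plaque $A\ni x\mapsto(x,y)\in\cC$ extends to a conformal diffeomorphism $\Phi_y$ from $E$ onto a leaf. The height $w$ is good. If $y$ is good, then so is $b_ky$, with $\Phi_{b_ky}=\gamma_k\Phi_ya_k^{-1}$. Indeed, near $x_{t_k}$ this map is obtained by sliding $\Phi_0$ to the height $b_ky$. By (c) and unique continuation, this remains true along the path back to $x_{t_0}$. By induction, $\gamma_k^j\Phi_w=\Phi_{b_k^jw}\,a_k^j$, and so
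\begin{equation}\label{return}
\gamma_k^j\,\Phi_w(a_k^{-j}x)\in\cC\qquad\text{for all }x\in A,\ j\ge0.
\end{equation}
For $k\ge1$ the element $\gamma_k$ has infinite order. If $E$ were compact, \eqref{return} would contradict the properness of the action. Hence $E=\RR^p$ and the $a_k$ are similarities.

The set $a_kA$ omits $\xi$, while $a_k^{-1}x_{t_k}$ converges in $A$ and $x_{t_k}\to\xi$. So the ratio of $a_k$ tends to $0$ and its fixed point $\xi_k$ tends to $\xi$. The attracting fixed point $\eta_k$ of $b_k$ tends to $0$. We show that both sequences are eventually constant.

Fix $x\in A$, and let $k,l$ be so large that $a_k,a_l$ are contractions and $x+\xi_l-\xi_k\in A$. By the pigeonhole principle in $\RR\times\mathrm O(p)\times\mathrm O(p)$, there is a sequence of pairs $(i,j)$, both tending to $+\infty$, along which the linear part of $a_l^ia_k^{-j}$ tends to the identity. Then $a_l^ia_k^{-j}x\to x+\xi_l-\xi_k$. By \eqref{return}, the point $\Phi_w(a_k^{-j}x)$ is eventually sent into $\cC$ by both $\gamma_k^j$ and $\gamma_l^i$. By properness, $\gamma_l^i\gamma_k^{-j}$ takes finitely many values. Thus a positive power of $\gamma_k$ equals a positive power of $\gamma_l$. The same relation holds between $b_k$ and $b_l$, and between $a_k$ and $a_l$, so $\eta_k=\eta_l$ and $\xi_k=\xi_l$.

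For large $k$ we therefore have $\xi_k=\xi$ and $\eta_k=0$. Then $\gamma=\gamma_k$ preserves $L$ and acts on $V_0$ as $a=a_k$.

Suppose that another point $\xi'\in\partial V_0$ is the limit of a path in $V_0$, and let $a'$ be a corresponding contraction. The similarities $a^ja'a^{-j}$, $j\ge0$, are pairwise distinct and form a relatively compact set. This contradicts the proper discontinuity of the stabilizer of $L$ on $V_0$. Limits of paths are dense in $\partial V_0$, so $\partial V_0=\{\xi\}$.
\end{proof}

\begin{cor}\label{nosphere}
No horizontal leaf is a conformal sphere, and every conformal embedding of $\RR^p$ into a horizontal leaf is onto.
\end{cor}
\begin{proof}
A spherical leaf slides over a small ball, so these leaves form an open set on which the foliations are locally $S^p\times B$. This set is not $X$, by Theorem~\ref{kash}. If it were non-empty, some cell would contain a ball of heights of spherical leaves with the height of a non-spherical leaf on its boundary. This would give a wedge with $E=S^p$. Finally, the sphere is the only connected conformally flat $p$-manifold which contains $\RR^p$ as a proper open subset. This follows from uniformization if $p=2$, and from the developing map if $p\ge3$.
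\end{proof}

\begin{prop}\label{wedgehopf}
If there is a wedge, then $M$ is of the form \eqref{hopf}, with the coordinate foliations and their flat conformal structures.
\end{prop}
\begin{proof}
In Proposition~\ref{compactleaf}, choose coordinates in which $\xi=0$ and $\gamma$ acts on $V_0$ and $S^q$ by linear contractions $a$ and $b$. A compact annulus in $L$ which is a fundamental domain for $\gamma$ slides over a ball $B$ centred at $0$. So do its images under $\gamma^{-j}$, $j\ge0$. After normalization, we obtain an injective product map
\[
\Psi:\{|x|>1\}\times B\to X,\qquad \Psi(\cdot,0)=\Phi_0,
\]
with $\gamma\Psi(x,y)=\Psi(ax,by)$ whenever both sides are defined.

Let $G$ be the set of $y\in B$ for which $\Psi(\cdot,y)$ extends to a conformal diffeomorphism from $\RR^p$ onto a leaf. It contains the small heights of the wedge, but not $0$. It is open: slide the image of $\{|x|\le2\}$ and use Corollary~\ref{nosphere}.

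Suppose $G\ne B\setminus\{0\}$. Then some ball in $G$ has a boundary point $y'\in B\setminus(G\cup\{0\})$, and $\Psi$ defines a wedge with vertex $y'$. By Proposition~\ref{compactleaf}, the leaf through $\Psi(2e,y')$ has compact image in $M$. But this image contains the projections of all the points
\[
\gamma^j\Psi(2a^{-j}e,y')=\Psi(2e,b^jy'),\qquad j\ge0,
\]
which accumulate transversally. This is impossible for a compact leaf.

So $\Psi$ extends to $\RR^p\times(B\setminus\{0\})$. It also extends near $(\RR^p\setminus\{0\})\times\{0\}$, by sliding $\Phi_0$. By unique continuation the extensions agree and are equivariant. Equivariance then extends $\Psi$ to $\RR^n\setminus\{0\}$. The induced map
\[
(\RR^n\setminus\{0\})/\langle(a,b)\rangle\to X/\langle\gamma\rangle
\]
is a local diffeomorphism with compact source, hence a covering. So $\Psi$ is a diffeomorphism. Each element of $\Gamma$ acts conformally on the leaf spaces $\RR^p$ and $\RR^q$ and fixes their origins. Thus $\Gamma\subset\mathrm{CO}(p)\times\mathrm{CO}(q)$.
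\end{proof}

It remains to find a wedge. Let $W\subset X$ be the union of the images of all injective product maps $\RR^p\times B\to X$. It is open and $\Gamma$-invariant, and it is a union of horizontal leaves by Corollary~\ref{nosphere}. The leaves met by a section $\Sigma\to W$ slide over $\Sigma$, and so form a product map $\RR^p\times\Sigma\to X$. The next lemma detects points of $W$.

\begin{lemma}\label{planes}
For every $\eps>0$ there is $\kappa>0$ with the following property. Let $\Phi:B(x,\rho)\times B\to X$ be an injective product map and let $Q=\Phi(x,y)$. Assume that $\Phi(\{x\}\times B)$ contains the vertical $\eps$-ball at $Q$, and that $\Phi(B(x,\kappa\rho)\times\{y\})$ is not contained in the horizontal $\eps$-ball at $Q$. Then $Q\in W$.
\end{lemma}
\begin{proof}
Take counterexamples $(\Phi_k,Q_k)$ with $\kappa_k\to0$. Normalize $x=0$, $\rho=1$, and move them by $\Gamma$ so that $Q_k\to Q$. Let $A\times B_0$ be a small cell around $Q$ and $L$ the horizontal leaf of $Q$. For large $k$, the map $\psi_k=\Phi_k(\cdot,\delta Q)$ embeds the unit ball conformally in $L$, and its image slides over $B_0$. Moreover $\psi_k(0)\to Q$, and $\psi_k(B(0,\kappa_k))$ leaves the plaque $A$.

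Lift $A$ and the $\psi_k$ to the universal cover $\hat L$. Let $\iota:\hat L\to S^p$ be a uniformizing embedding if $p=2$, and the developing map if $p\ge3$. The maps $\iota\psi_k$ are conformal embeddings, and the diameter of $\iota\psi_k(B(0,\kappa_k))$ is bounded below. A ring of large modulus cannot separate two continua of definite diameter. So the complement of the image of $\iota\psi_k$ shrinks, along a subsequence, to a point $\eta$.

On each compact connected subset of $S^p\setminus\{\eta\}$ meeting $\iota(A)$, the maps $\psi_k(\iota\psi_k)^{-1}$ eventually coincide. For $p=2$ this holds because $\iota$ is injective. For $p\ge3$, take $\iota(A)$ to be a round ball. It has connected intersection with the round ball $\iota\psi_k(B(0,1))$, so all these maps continue $(\iota|_A)^{-1}$. We obtain a conformal embedding of $S^p\setminus\{\eta\}$ into $L$ whose image slides over $B_0$. Hence $Q\in W$, a contradiction since $W$ is open.
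\end{proof}

\subsection{Leaves of dimension two}
Assume $p=2$. A {\em local wedge} is an injective product map $\Phi:A\times\Sigma\to X$, with $A\subset\RR^2$ a disc, for which the set $V\subset A$ defined as above is neither empty nor $A$.

\begin{lemma}\label{localwedge}
If there is a local wedge, there is a wedge.
\end{lemma}
\begin{proof}
Take a path $x_t$ in $V$ tending to $\xi\in A\setminus V$, and let $\ell$ be the edge of the corner $\Phi(x_t,y)$. Consider the points $Q=\Phi(x_t,y)$ with $|y|=\eps r(\ell(t))/4$ and $\angle(y,e)<\vartheta/2$. By tameness, $\Phi(\{x_t\}\times\Sigma)$ contains a vertical ball of fixed radius at $Q$. The point $\Phi(\xi,y)$ is not in the horizontal $\eps$-ball at $Q$. Otherwise it would lie in $\cC_{\ell(t)}$, and $\xi$ would be in $V$.

As $x_t\to\xi$, Lemma~\ref{planes} gives $Q\in W$ for $t$ close to $1$. The function $r(\ell(t))$ is continuous and tends to $0$, so these heights $y$ fill a cone. The corresponding leaves form a wedge.
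\end{proof}

To find a local wedge we use potential theory on the horizontal leaves. In the next two lemmata, leaves are taken in $M$, edges are projected to $M$, and corners have aperture $\pi/4$.

\begin{lemma}\label{maximal}
There are a horizontal leaf $L$ containing an edge, and an open union of horizontal leaves $\cO\supset L$, such that the closure of each leaf of $\cO$ contains $Z:=\bar L$, and each edge in $\cO$ lies in $Z$.
\end{lemma}
\begin{proof}
Let $L$ contain an edge $\ell$, and let $P\in\bar L$ be a limit of the points $\ell(t_k)$ of \eqref{record}. There is $\eps_1>0$, depending only on $M$, such that a leaf meeting $B(P,\eps_1)$ meets the vertical $\eps/5$-ball at $\ell(t_k)$ for infinitely many $k$. By \eqref{record}, such a leaf passes arbitrarily close to $\ell(0)$, so its closure contains $L$.

Two edges whose points $P$ are $\eps_1$-close therefore have the same $\bar L$. So there are finitely many sets $\bar L$. Choose a maximal one, and let $\cO$ be the union of the leaves meeting $B(P,\eps_1)$.
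\end{proof}

The next lemma is a variant of the existence of harmonic measures \cite{Gar}. We denote by $\Delta=\mathrm{div}\,\mathrm{grad}$ the Laplacian of the horizontal leaves.

\begin{lemma}\label{measure}
There is a Radon measure $\mu$ on $\cO$ such that $\int\Delta f\,d\mu\le0$ for all non-negative $f\in C_c^\infty(\cO)$, and every open set meeting $Z$ has positive measure.
\end{lemma}
\begin{proof}
Let $\phi\in C_c(\cO)$ be non-negative, and positive at some point of $L$. Every leaf of $\cO$ meets $\{\phi>0\}$. We claim that every $\psi\in C_c(\cO)$ satisfies
\begin{equation}\label{dominate}
\psi\le C\phi+\Delta f\quad\text{for some }C\in\RR\text{ and }0\le f\in C_c^\infty(\cO).
\end{equation}
Join a given point $Q\in\cO$ to another point of $\{\phi>0\}$ by a horizontal arc, and take a thin product neighbourhood $A\times B$ of the arc. On the disc $A$, take a convex function of the Green function with pole at the end of the arc, vanishing near $\partial A$, and smooth it near the pole. Multiplying by a cut-off function on $B$, we get $f\ge0$ with $\Delta f(Q)>0$, and $\Delta f\ge0$ outside a compact subset of $\{\phi>0\}$. A finite sum of such functions proves the claim.

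No such $f$ satisfies $\Delta f\ge\phi$, since $f$ would be constant on the leaf where it attains its maximum. So the infimum of the constants $C$ in \eqref{dominate} is a finite sublinear functional of $\psi$. By the Hahn--Banach theorem it dominates a linear functional $\mu$. This functional is positive, with $\mu(\phi)=1$ and $\mu(\Delta f)\le0$. The claim also holds with any other admissible function $\phi'$ in place of $\phi$. Taking $\psi=\phi$ then gives $\mu(\phi')>0$.
\end{proof}

We extend $\mu$ by zero, and lift $\mu$, $\cO$ and $Z$ to $X$. Let $\Phi:A\times B\to X$ be a product map, with horizontal area element $\lambda^2dx$. Define $H_B$ on $A$ by
\[
H_B\,dx=(\mathrm{pr}_A)_*\big(\lambda^{-2}\Phi^*\mu\big).
\]
Apply Lemma~\ref{measure} to the push-forwards to $M$ of functions $\varphi(x)\chi(y)$, and let the cut-off $\chi$ increase to $1$ on the heights of the leaves in $\cO$. This shows that $H_B$ is superharmonic or identically $+\infty$. We use its lower semicontinuous representative, which does not depend on the conformal coordinate $x$. The mean value inequality and the compactness of $Z$ in $M$ give:
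\begin{enumerate}[label=(H)]
\item if $\Phi(\{x\}\times B)$ contains $N$ disjoint vertical $\eps$-balls centred on $Z$, then $H_B(x)\ge N c(\eps)$, with $c(\eps)>0$.
\end{enumerate}

\begin{prop}\label{ranktwo}
If $p=2$, there is a wedge.
\end{prop}
\begin{proof}
By Lemma~\ref{localwedge}, it suffices to find a local wedge. Assume there is none. Take a corner $R$ whose edge lies in $\cO$. Choose a small ball $B\ni0$, centred at a point $y_1\in\Sigma$, such that a section $\bar B\to\cO$ passes through $R(0,0)$. Let $L_1$ be the horizontal leaf of $R(0,y_1)$. The points of $L_1$ which slide over $\bar B$ form an open set, and we let $\Omega$ be its component containing $R(0,y_1)$. Then $R(1,y_1)\notin\Omega$. Sliding maps $\Omega\times\bar B$ into $\cO$, so $H_B$ is a non-negative superharmonic function on $\Omega$, not identically infinite.

We claim that $H_B\to+\infty$ along every path in $\Omega$ tending to a point $x\in\partial\Omega$. Let $B'\subset B$ be the largest concentric open ball over which there is a section $\psi$ through $x$. This section takes values in $\cO$, and has no limit at some $y'\in\partial B'$. Let $\Sigma'\subset B'$ be a cone with vertex $y'$ and axis pointing to $y_1$.

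Suppose that $\psi(\Sigma')$ avoids $Z$. The open set $\cO\setminus Z$ contains no edge. By Lemma~\ref{exist}, a disc around $x$ in $L_1$ slides over $\Sigma'$. Since this disc meets $\Omega$, we get a local wedge, which is excluded.

So $\psi(y)\in Z$ for points $y\in\Sigma'$ arbitrarily close to $y'$. By Lemma~\ref{tame}(ii), $\psi(B')$ contains infinitely many disjoint closed vertical balls of a fixed radius centred on $Z$. By (H), $H_{B''}(x)$ is arbitrarily large for suitable $B''\Subset B'$. The function $H_{B''}$ is lower semicontinuous near $x$, and at most $H_B$ on $\Omega$. The claim follows.

A non-negative superharmonic function has a finite limit along almost every Brownian path, started where the function is finite and stopped on leaving $\Omega$. By the claim, Brownian motion almost surely never meets $L_1\setminus\Omega$. This non-empty closed set is therefore polar, and in particular has zero length. So there is a closed disc $\bar A\subset L_1$ with $\partial A\subset\Omega$ and $A\not\subset\Omega$.

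Let $B'\subset B$ now be the largest concentric open ball over which $\bar A$ slides. The section through some $x'\in\bar A$ has no limit at some $y'\in\partial B'$. Since $x'\notin\Omega$, it lies in $A$. The sections through $A\cap\Omega$ do have limits at $y'$. This is a local wedge, a contradiction.
\end{proof}

\subsection{Leaves of dimension at least three}
Assume $p\ge3$. The two foliations now play the same role, and all the previous results apply to both. We suppose that there is no wedge for either of them, and derive a contradiction.

There is a developing map $X\to S^p\times S^q$. We consider product maps $s$ from convex open subsets of $\RR^p\times\RR^q$ to $M$. After composing the developing map with a pair of M\"obius transformations, a lift of $s$ to $X$ is a right inverse of it, and is in particular injective. We denote by $r_1,r_2$ the inverses of the two conformal factors of $s$. We put $s_\tau(z):=s(\tau z)$.

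Germs of product maps at a point $z_0$ which are $\eps$-tame in both directions, with $r_1,r_2$ bounded above and below, form a relatively compact set. If germs $s^k$ converge to $s$, then $s^k=s\circ m_k$ near $z_0$, for pairs of M\"obius transformations $m_k\to\mathrm{id}$. By unique continuation, this implies:
\begin{enumerate}[label=(C)]
\item if each compact subset of a convex open set $K\ni z_0$ lies in the domain of $s^k$ for large $k$, then $s$ extends to $K$ and $s^k\to s$ there. Conversely, if $s$ extends near a compact convex set containing $z_0$, so does $s^k$ for large $k$.
\end{enumerate}

Let $\Pi=\{(x,y)\mid \langle x,e\rangle+\langle y,e\rangle>0\}$. A {\em slanted corner} is a product map defined on a round ball $K\subset\Pi$ with $0\in\partial K$, which does not extend to a neighbourhood of $0$.

\begin{lemma}\label{slanted}
There is a slanted corner.
\end{lemma}
\begin{proof}
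Take the corner of Lemma~\ref{exist}. Let $y'$ be the centre of its ball, and let $(x',y')$ be the developed image of $R(t,y')$ for some $t$ close to $1$. There are balls $A=B(x',\rho_1)$ and $B=B(y',\rho_2)$ such that the local inverse of the developing map at this point extends near $\bar A\times\{y'\}$ and near $\{x'\}\times\bar B$, but not to $A\times B$. Indeed, take $A$ small and containing the rest of the horizontal path, and $B$ slightly larger than the ball of the corner.

The smooth convex sets
\[
(|x-x'|/\rho_1)^{2k}+(|y-y'|/\rho_2)^{2k}<c,\qquad k\ge1,\ c<1,
\]
exhaust $A\times B$. So for some $k$ and $c$, the inverse extends to this set but not to one of its boundary points. At this point $x\ne x'$ and $y\ne y'$, so both components of the normal vector are non-zero. It remains to apply a similarity to each factor and to restrict to a small tangent ball.
\end{proof}

\begin{lemma}\label{bounded}
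For every slanted corner $s$, the germs of $s_\tau$ at $(e,0)$ stay in a compact set as $\tau\to0$.
\end{lemma}
\begin{proof}
Put $u=r_1(\tau e,0)/\tau$ and $v=r_2(\tau e,0)/\tau$. These are the values of $r_1,r_2$ for $s_\tau$ at $(e,0)$. Apply Lemma~\ref{tame}(i) to the edge $\tau\mapsto s(\tau e,0)$, and Lemma~\ref{tame}(ii), with the roles exchanged, to the ball $K\cap\{y=0\}$. For small $\tau$, the point $s(\tau e,0)$ is $\eps$-tame in both directions and $u\le C$. Moreover $\tau v\to0$. The constants $\eps$ and $C$ do not depend on $s$. We claim that there are $\kappa\ge\kappa'>0$, also independent of $s$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $\max(u,v)>\kappa$ for all small $\tau$.
\item The set $I_1=\{\tau\mid u\le\kappa\max(1,v)\}$ contains no interval $(0,\tau_0]$.
\item The set $I_2=\{\tau\mid v\le\kappa'\}$ contains no interval $(0,\tau_0]$.
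\end{enumerate}

If (1) failed for every $\kappa$, then by (C) a sequence of maps $(x,y)\mapsto s_\tau(e+ux,vy)$ with $u,v\to0$ would converge to a product map on $\RR^p\times\RR^q$. By Corollary~\ref{nosphere}, its image in $X$ would be saturated for both foliations, and the structure would split.

For (2), let $\tau\in I_1$ be small, and let $|y|=\eps\tau v/4$ and $\angle(y,e)<\pi/8$. With $\rho=\eps\tau\max(1,v)/20$, the set $B(\tau e,\rho)\times B(y,|y|/4)$ lies in $K$. Its image contains a vertical ball of fixed radius at $s(\tau e,y)$, and $r_1(\tau e,0)\le20\kappa\rho/\eps$. If $\kappa$ is small, Lemma~\ref{planes} gives $s(\tau e,y)\in W$. If $I_1\supset(0,\tau_0]$, these heights $y$ fill a cone. As $y\to0$, the point $s(\tau e,y)$ converges for fixed $\tau>0$, while $s(0,y)$ does not. We would thus have a wedge.

For (3), let $\tau\in I_2$ be small. Then $\kappa<u\le C$ by (1). Apply Lemma~\ref{planes}, with the roles exchanged, on $B(\tau e,\tau/4)\times B(0,\tau/4)$. If $\kappa'$ is small, the points $s(x,0)$ with $|x-\tau e|<c\tau$ lie in the vertical analogue of $W$, for some fixed $c>0$. If $I_2\supset(0,\tau_0]$, these $x$ cover a cone, and we would have a wedge for the vertical foliation. This proves the claim.

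By (1), the closed sets $I_1$ and $I_2$ are disjoint near $0$. On the closure of the complement of their union, $u$ and $v$ are bounded above and below, so the germs $s_\tau$ stay in a compact set. Suppose that one of the $I_i$ has components $[\tau_k',\tau_k]$ with $\tau_k\to0$ and $\tau_k/\tau_k'\to\infty$. By (C), the $s_{\tau_k}$ subconverge to a product map on $\Pi$ which does not extend to $0$. This gives a slanted corner whose set $I_i$ contains all small $\tau$, contradicting (2) or (3). So every small $\tau$ is within a bounded factor of the complement of $I_1\cup I_2$, and (C) concludes the proof.
\end{proof}

Call {\em admissible} a non-empty compact set $\cK$ of product maps $\Pi\to M$ which is invariant under all dilations $s\mapsto s_\tau$. By the last two lemmata, admissible sets exist: take all limits of $s_\tau$ as $\tau\to0$. For $s\in\cK$, both $r_1(z)$ and $r_2(z)$ are comparable to $|z|$ on closed subcones of $\Pi$. In particular $s$ does not extend to $0$.

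\begin{lemma}\label{similar}
If $s,s'\in\cK$ are close enough, then $s'=s\circ m$ near $(e,0)$, where $m$ is a pair of similarities close to the identity.
\end{lemma}
\begin{proof}
Let $\iota(x)=x/|x|^2$. For $\omega=(\omega_1,\omega_2)\in\RR^p\times\RR^q$, put
\[
N_\omega(x,y)=\big(\iota(\iota x+\omega_1),\ \iota(\iota y+\omega_2)\big).
\]
Near the segment $J$ from $(e,0)$ to $(0,e)$ we have $s'=s\circ m\circ N_\omega$, with $m$ a pair of similarities close to the identity and $\omega$ small. Put $m^\tau(z)=m(\tau z)/\tau$. For $\tau\ge1$, this map is at least as close to the identity as $m$. By unique continuation,
\[
s'_\tau=s_\tau\circ m^\tau\circ N_{\tau\omega}\quad\text{near }J
\]
as long as $\tau\geq 1$ and $\tau|\omega|\le c$, for a small fixed $c>0$.

If the lemma fails, take $\tau=c/|\omega|$ and pass to the limit. We get $s,s'\in\cK$ with $s'=s\circ N_\omega$ near $J$ and $|\omega|=c$. By symmetry assume $\omega_2\ne0$. Exchanging $s$ and $s'$ changes the sign of $\omega$, so assume $\langle\omega_2,e\rangle\ge0$. Then $N_\omega(e,te)$ stays in $\Pi$ for $t\ge0$, and converges in $\Pi$ as $t\to\infty$. So the function $r_1$ of $s'$ is bounded along the ray $(e,te)$. But it is comparable to $t$ there, a contradiction.
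\end{proof}

\begin{lemma}\label{extend}
Every $s\in\cK$ extends to a neighbourhood of every $\zeta\in\partial\Pi\setminus\{0\}$.
\end{lemma}
\begin{proof}
Otherwise $s'=s(\cdot+\zeta)$ restricts to a slanted corner. The maps $s'_\tau$ are relatively compact for $\tau\le1$ by Lemma~\ref{bounded}. They are also relatively compact for $\tau\ge1$, because
\begin{equation}\label{asymptotic}
s'_\tau=s_\tau(\cdot+\zeta/\tau).
\end{equation}
Enlarging $\cK$, we may therefore assume $s'\in\cK$.

By Lemma~\ref{similar}, and since $m^\tau$ is at least as close to the identity as $m$, the dilations with $\tau\ge1$ are equicontinuous on $\cK$. Taking the supremum of a distance over these dilations, we get a compatible distance for which they are $1$-Lipschitz. A surjective $1$-Lipschitz self-map of a compact metric space is an isometry. By \eqref{asymptotic}, the distance between $s_\tau$ and $s'_\tau$ tends to $0$ as $\tau\to\infty$. Hence $s=s'$. Then $s_\tau$ is invariant under the translation by $\zeta/\tau$, which is impossible for large $\tau$ in a compact family of local diffeomorphisms.
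\end{proof}

We can now conclude by tilting the half-space. For $t\in[0,1]$ let
\[
\Pi_t=\{(x,y)\mid t\langle x,e\rangle+\langle y,e\rangle>0\},
\]
and continue the germs at $(e,e)$ of the elements of $\cK$ as $t$ decreases from $1$. The set of $t$ for which they all extend to $\Pi_t$ is closed, since a compact subset of $\Pi_t$ lies in all nearby half-spaces.

This set is also open at each $t>0$. Indeed, after a homothety of the first factor, the extensions to $\Pi_t$ form an admissible set, by (C). By Lemma~\ref{extend}, compactness and invariance under dilations, they extend to the balls $B(\zeta,c|\zeta|)$, $\zeta\in\partial\Pi_t\setminus\{0\}$, for a fixed $c>0$. These extensions agree on overlaps by convexity, so they cover the nearby half-spaces.

Thus each $s\in\cK$ extends to $\Pi_0=\RR^p\times\{\langle y,e\rangle>0\}$. It extends near $(e,0)$ but not near $(0,0)$. By Corollary~\ref{nosphere} it defines a wedge, contrary to our assumption. So a wedge exists for one of the two foliations.

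Combining this with Propositions~\ref{rankone}, \ref{wedgehopf} and \ref{ranktwo}, we obtain our main result.

\begin{theorem}\label{main}
Let $(M^n,c)$ be a smooth compact connected conformal manifold. Let $TM=T_1\oplus T_2$ be an orthogonal decomposition which is parallel for a Weyl connection, with ranks $p\ge1$ and $q\ge3$. Then one of the following holds.
\begin{enumerate}[label=\rm(\arabic*)]
\item The universal cover of $M$ is a product $M_1\times M_2$ of conformal manifolds tangent to $T_1$ and $T_2$, and $\pi_1(M)\subset\mathrm{Conf}(M_1)\times\mathrm{Conf}(M_2)$.
\item $p\ge2$, the universal cover is $(\RR^p\times\RR^q)\setminus\{0\}$ with the coordinate foliations and their flat conformal structures, and $\pi_1(M)\subset\mathrm{CO}(p)\times\mathrm{CO}(q)$.
\item $p=1$, and the universal cover is one of the open subsets \eqref{model} of $\RR\times S^q$.
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, $M$ is finitely covered by $S^1\times S^{n-1}$.
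\end{theorem}

\section{Consequences and discussion of the hypotheses}

\subsection{The place of LCP manifolds}
We use two known results. By the theorem of Ferrand and Schoen \cite{Fer,Sch}, and by uniformization in dimension $2$, the conformal group of a simply connected manifold of dimension at least $2$ preserves a metric in the conformal class, unless the manifold is conformally a sphere or a Euclidean space. Next, let $(\RR^k\times N)/\Gamma$ be a compact manifold, with $N$ simply connected and $\Gamma\subset\mathrm{Sim}(\RR^k)\times\mathrm{Isom}(N,g_N)$ not acting isometrically on $\RR^k$. Flamencourt and Zeghib \cite{FZ2} proved that for some function $f$ on $N$, the group $\Gamma$ acts by similarities of $g_{\RR^k}+e^{2f}g_N$, and that this metric defines an LCP structure.

\begin{theorem}\label{classification}
Consider a conformal product structure on a compact connected manifold $M$ of dimension $n\ge5$, with both ranks at least $2$. Then one of the following holds.
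\begin{enumerate}[label=\rm(\alph*)]
\item A rescaling of it is given by the Levi-Civita connection of a locally product metric on $M$.
\item A rescaling of it is an LCP structure.
\item $M=(S^k\times N)/\Gamma$, where $\Gamma$ acts on $S^k$ by M\"obius transformations and on $N$ properly, cocompactly and isometrically. That is, $M$ is a flat M\"obius sphere bundle over a compact orbifold.
\item $M$ is a Hopf manifold \eqref{hopf}.
\end{enumerate}
Conversely, all these manifolds carry conformal product structures.
\end{theorem}
\begin{proof}
One rank is at least $3$, so by Theorem~\ref{main} we may assume $X=M_1\times M_2$. If one factor is a conformal sphere, then $\Gamma$ acts properly and cocompactly on the other one, and so preserves a metric in its conformal class. This is case (c).

Otherwise each $M_i$ has a metric in its conformal class for which $\Gamma$ acts by similarities, with ratio $\rho_i:\Gamma\to\RR_+^*$, and $M_i$ is Euclidean if $\rho_i$ is non-trivial. A group is not the union of two proper subgroups. So if both $\rho_i$ were non-trivial, some $\gamma$ would have $\rho_1(\gamma)\ne1$ and $\rho_2(\gamma)\ne1$, and it would fix a point of $X$. Hence at most one $\rho_i$ is non-trivial. If none is, the product metric descends to $M$ and we are in case (a). If one is, the result of \cite{FZ2} gives case (b).

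Conversely, in each case $M$ has two complementary transversely conformal foliations. Any metric which makes them orthogonal and represents the two conformal structures defines a conformal product structure, by Section~\ref{prelim}.
\end{proof}

A rescaling changes neither the foliations nor the action of $\Gamma$. So in case (b), the results of \cite{Kou,Fla2} on the closures of the leaves and on the characteristic group apply, although the original connection need not be closed.

The next statement contains the smooth globalization conjecture of \cite{Jia2}.

\begin{cor}
On a compact manifold of dimension at least $4$ with finite fundamental group, every conformal product structure splits. In particular, no conformal class on a homotopy sphere of dimension at least $4$ carries a Weyl connection with reducible holonomy.
\end{cor}
\begin{proof}
If one rank is at least $3$, this follows from Theorem~\ref{main}. The case $p=q=2$ follows from Beauville's theorem, as shown in \cite{Jia2}. A homotopy sphere is not a product of two manifolds of positive dimension.
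\end{proof}

\subsection{The exceptions and the condition on the ranks}

\begin{example}
All the exceptional cases of Theorem~\ref{main} occur. For case (2), and for case (3) with $*=0$, take the quotient of $(\RR^p\times\RR^q)\setminus\{0\}$ by $(x,y)\mapsto(\lambda x,\lambda' y)$, with $0<\lambda,\lambda'<1$. For case (3) with $*=\infty$, take $x_-=x_+=0$ in \eqref{model} and the map $(x,y)\mapsto(a(x),y/2)$. Here $a$ is an increasing diffeomorphism of $\RR$ with $a(0)=0$ and $a(x)<x$ for $x\ne0$. The fundamental domain described in the proof of Proposition~\ref{rankone} shows that the quotient is a compact manifold.
\end{example}

\begin{rem}
The condition $\max(p,q)\ge3$ cannot be dropped, since Jiang \cite{Jia1} constructed a conformal product structure of ranks $(1,2)$ on $S^3$. Apart from surfaces, it excludes only the ranks $(1,2)$ and $(2,2)$, which are the subject of \cite{BG} and \cite{Bea}.
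\end{rem}

\end{document}
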